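# A short proof of the free/wired decomposition of critical Potts measures on tree-like expanders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Zhou proved that, on the critical line, every local limit of the Potts or random-cluster measure on locally $d$-regular-tree-like expanders is a deterministic mixture of the free and wired states. They also proved that every mixture occurs for the Potts model. We give short elementary proofs of these theorems. The only external input to the decomposition theorem is Griffiths' inequality. The method also gives a decomposition without expansion for all $d\ge3$, and arbitrary weights for non-integer $q$. On exactly regular expanders it shows that the free state has weight at least $1/2$.

## 1. Introduction

### Setting

Fix an integer $d\ge3$ and reals $q>2$, $B>0$ and $w=e^\beta-1>0$. Given a finite graph $G=(V,E)$, join a ghost vertex to every vertex of $V$, and call the enlarged edge set $E^*$. Put $w_e=w$ on $E$ and $w_e=e^B-1$ on ghost edges. The random-cluster measure on $\{0,1\}^{E^*}$ and, for integer $q$, the Potts measure on $\{1,\dots,q\}^V$ are

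$$\varphi_G(\eta)\propto q^{\#\{\text{clusters avoiding the ghost}\}}\prod_{e\in E^*}w_e^{\eta_e},\qquad 
\mu_G(\sigma)\propto\exp\Big(\beta\sum_{uv\in E}\delta_{\sigma_u,\sigma_v}+B\sum_{v\in V}\delta_{\sigma_v,1}\Big).$$

Let $a_+=1+w$ and $a_-=1+w/(q-1)$. We assume throughout that

$$(a_+/a_-)^{d/2}=(q-1)e^{-B},\qquad a_+a_->\Big(\frac d{d-2}\Big)^2.\tag{1}$$

This is the critical line of [DZ]. In their notation the first condition is $w=w_c(B)$. Since $w_c$ is decreasing, the second is $B<B_+$.

Let $T_r$ be the ball of radius $r$ about the root $o$ of the $d$-regular tree. The free states $\varphi^{\rm f},\mu^{\rm f}$ are the limits of $\varphi_{T_r},\mu_{T_r}$ as $r\to\infty$. The wired states $\varphi^{\rm w},\mu^{\rm w}$ are the limits when the leaves are wired to the ghost, respectively given colour 1.

We consider sequences of graphs $G$ with $n=|V|\to\infty$ and suppress the index. Let $\Lambda_r(v)$ be the subgraph induced by the ball of radius $r$ about $v$. The sequence is *tree-like* if, for every $r$,

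$$\sum_{v:\ \Lambda_r(v)\not\cong T_r}(1+\deg v)=o(n).\tag{2}$$

This is equivalent to uniform sparsity together with Benjamini–Schramm convergence to the $d$-regular tree. The graphs are *expanders* if for each $\varepsilon>0$ there is $\gamma>0$ such that, eventually, at least $\gamma n$ edges leave every set of between $\varepsilon n$ and $n/2$ vertices.

Write $\|\cdot\|$ for total variation distance, and $\operatorname{avg}_v$ for the average over $v$ with $\Lambda_r(v)\cong T_r$. The restriction of a configuration to a ball includes the ghost edges of that ball.

### Results

**Theorem 1.** *Let $G$ be a tree-like sequence.*

*(a) If the graphs are expanders, there are numbers $\alpha_G\in[0,1]$ such that, for every $r$,*

$$\operatorname{avg}_v\Big\|\varphi_G|_{\Lambda_r(v)}-\big(\alpha_G\varphi^{\rm f}+(1-\alpha_G)\varphi^{\rm w}\big)|_{T_r}\Big\|\to0 .\tag{3}$$

*For integer $q$, the same holds with $\mu$ in place of $\varphi$ and with the same $\alpha_G$.*

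*(b) Without expansion, both statements hold with weights $\alpha_{G,v}$ that may depend on $v$.*

Given a locally weakly convergent subsequence, pass to a further subsequence along which $\alpha_G\to\alpha$. Then (3) identifies the limit as the deterministic $(\alpha,1-\alpha)$ mixture, so the convergence holds locally weakly in probability. Thus (a) gives the main theorem of [DZ], in both its Potts and its random-cluster form.

**Theorem 2.** *(a) For every $\alpha\in[0,1]$ there are tree-like expanders, with girth tending to infinity and degrees at most $d+1$, for which $\alpha_G\to\alpha$.*

*(b) For $d$-regular tree-like expanders, $\liminf\alpha_G\ge1/2$.*

### Previous work

Montanari, Mossel and Sly [MMS] identified the local limit of the zero-field Ising model. Helmuth, Jenssen and Perkins [HJP] treated expanders at $B=0$, with $q$ very large in terms of $d$. Basak, Dembo and Sly [BDS] identified the limits off the critical line, and proved Theorem 1(b) for even $d$ and integer $q$. Du and Zhou [DZ] proved Theorem 1(a), and Theorem 2(a) for integer $q$. Theirs are the only proofs of these two results that I know.

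Their proof of Theorem 1(a) localizes the rank-2 approximation of [BBC, CH]. It then proves exponential concentration of the Ising magnetization, using FK-Ising sprinkling and the concentration theorem of [MMS]. Finally it identifies the conditioned measures, using local limit estimates and the infinite-volume random-cluster messages of [BDS]. Their proof of Theorem 2(a) uses sharp moment calculations, small subgraph conditioning and non-reconstruction.

### What is new

The main contribution is the proof, which invokes none of those results. It rests on three observations.

1. The model is exactly an Ising model with independent percolation, reweighted by $(q-1)^c$, where $c$ is a cycle rank. With high probability the reweighting does not affect conditional laws in balls.
2. It suffices to transfer the *energy* from the Ising model, instead of the magnetization. The exponential bound needed for this is a Chernoff bound and uses no expansion.
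3. The phase at a vertex can be read from spins far from that vertex. Conditioning on it therefore preserves the local Gibbs property.

The two-spin model below is that of Bencs, Borbényi and Csikvári [BBC], extended to $B>0$ by Can and van der Hofstad [CH]. The plan of deducing local phases from maximal energy and aligning them by expansion comes from [MMS]. The comparison with a small positive field follows [DM]. The use of $B>0$ to bound cluster sizes, and the idea of tuning weights by local modifications, appear in [DZ]. All these steps are proved here.

To my knowledge, three statements are also new: Theorem 1(b) for odd $d$, Theorem 2(a) for non-integer $q$, and Theorem 2(b). For random regular graphs, [DZ] report numerical evidence that $\alpha_G$ stays away from $0$.

### Classical inputs

Theorem 1 uses only the first of these facts.

- **Griffiths' inequality** [FV, Ch. 3]. In a finite Ising model with nonnegative couplings and fields, each two-point function is nondecreasing in every coupling and field.
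- **FKG inequality** [FV, Ch. 3]. In a finite ferromagnetic Ising model, an increasing and a decreasing function have nonpositive covariance.
- **Expanders of large girth.** For each $d\ge3$ there are $d$-regular expanders with girth tending to infinity. Indeed, a random $d$-regular graph has girth above any fixed bound with probability bounded away from zero [B1]. Its isoperimetric constant exceeds a positive constant depending only on $d$, with probability tending to one [B2].

## 2. An Ising model with a cycle weight

A *configuration* is a pair $\omega=(\tau,\eta)\in\{\pm1\}^V\times\{0,1\}^{E^*}$ in which every open edge joins equal spins, the ghost having spin $+1$. Define

$$P_G(\omega)\propto(q-1)^{\#\{\text{minus clusters}\}}\prod_{e\in E^*}w_e^{\eta_e}.$$

We write $P=P_G$, and $\mathbb E$ for its expectation. Summing over $\tau$ gives each cluster avoiding the ghost the weight $1+(q-1)$. Hence $\eta$ has law $\varphi_G$.

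For integer $q$, *colour* $\omega$ as follows. Plus vertices get colour 1, and each minus cluster gets an independent uniform colour in $\{2,\dots,q\}$. Every compatible pair $(\sigma,\eta)$ then has weight $\prod_e w_e^{\eta_e}$. Summing over $\eta$ shows that $\sigma$ has law $\mu_G$.

Let $V_\pm$ be the sets of plus and minus vertices, and let $E_-$ be the set of open edges inside $V_-$. We call $(V_-,E_-)$ the *minus graph*. It has $|V_-|-|E_-|+c$ components, where $c=c(\omega)\ge0$ is the dimension of its cycle space. Define the probability measure

$$Q(\omega)\propto(q-1)^{|V_-|-|E_-|}\prod_{e\in E^*}w_e^{\eta_e}.$$

Then

$$P(\omega)=\frac{(q-1)^{c(\omega)}}{K}\,Q(\omega),\qquad K=Q[(q-1)^c]\ge1 .\tag{4}$$

Under $Q$, the edges are independent given $\tau$. A $++$ edge is open with probability $1-1/a_+$, a $--$ edge with probability $1-1/a_-$, and the ghost edge of a plus vertex with probability $1-e^{-B}$. All other edges are closed. We call this *decorating* $\tau$.

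Summing out $\eta$ gives weights $a_+,a_-,1$ to edges of types $++,--,+-$. It gives weights $e^B,q-1$ to vertices of spins $+,-$. Set

$$J=\tfrac14\log(a_+a_-),\qquad\kappa=\tfrac14\log(a_+/a_-)>0 .$$

The edge weight is $\exp\big(J(1+\tau_u\tau_v)+\kappa(\tau_u+\tau_v)\big)$. By (1), the vertex weight is proportional to $e^{-\kappa d\tau_v}$. Therefore

$$Q(\tau)\propto\exp\Big(JU+\kappa\sum_v(\deg v-d)\tau_v\Big),\qquad U=\sum_{uv\in E}\tau_u\tau_v .\tag{5}$$

This Ising model has no field at vertices of degree $d$. The inequality in (1) says that $\theta:=\tanh J>1/(d-1)$.

## 3. The tree

Let $\nu_r^{\mathbf h}$ be the decorated Ising measure on $T_r$ with coupling $J$, fields $\mathbf h=(h_u)$ at the leaves, and no other fields. An infinite field fixes the spin, and a scalar superscript denotes a constant field.

Summing out a leaf with field $h$ adds the field

$$g(h)=\operatorname{artanh}(\theta\tanh h)$$

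to its parent. We have $g'(h)=\theta(1-\tanh^2h)/(1-\theta^2\tanh^2h)$. So $F=(d-1)g$ is odd, bounded, strictly increasing, and strictly concave on $[0,\infty)$, with $F'(0)>1$. It therefore has a unique positive fixed point $h_*$, which depends continuously on $J$. Its iterates satisfy $F^j(h)\to h_*$ for every $h\in(0,\infty]$.

For $t>r\ge1$, summing out the last $t-r$ levels gives

$$\nu_t^{\mathbf h}|_{T_r}=\nu_r^{\mathbf h'}\quad\text{with}\quad\max_u|h'_u|\le F^{t-r}(\infty).\tag{6}$$

If $\mathbf h\equiv h$, then $\mathbf h'\equiv F^{t-r}(h)$. Hence the measures $\nu_r^{\pm h_*}$ are the restrictions of two measures $\pi^\pm$ on the infinite tree, and

$$\nu_t^{\pm h}\to\pi^\pm\quad\text{as }t\to\infty,\text{ for every }h\in(0,\infty].\tag{7}$$

Under $\pi^\pm$ every spin has mean $\pm m$, where $m=\tanh(d\,g(h_*))>0$.

**The free and wired states.** On $T_t$ we have $c=0$, so (5) gives $P_{T_t}=\nu_t^{-\kappa(d-1)}$. Wiring the leaves, or giving them colour 1, amounts to conditioning them to be plus. This gives $\nu_t^{+\infty}$. On a tree, colouring commutes with restriction to a ball. So by (7),

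$$\pi^-,\pi^+\text{ have edge marginals }\varphi^{\rm f},\varphi^{\rm w}\text{ and colourings }\mu^{\rm f},\mu^{\rm w}.\tag{8}$$

(In [DZ] the free Potts measure omits the field $B$ at the leaves. This lowers the already negative leaf field by $B/2$ and gives the same limit.)

Let $Y=\frac1d\sum_{u\sim o}\tau_o\tau_u$, and let $\rho=\rho(J)=\pi^\pm[Y]$. This is continuous in $J$.

**Lemma 3.** *If $|h_u|\le h_*$ for every leaf $u$ of $T_r$, then $\nu_r^{\mathbf h}[Y]\le\rho$. Equality holds only for $\mathbf h\equiv h_*$ and $\mathbf h\equiv-h_*$.*

*Proof.* Fix $u\sim o$ and sum out all spins except $\tau_o$ and $\tau_u$. This leaves fields $x$ at $o$ and $y$ at $u$, and

$$\nu_r^{\mathbf h}[\tau_o\tau_u]=\frac{\theta+\tanh x\tanh y}{1+\theta\tanh x\tanh y}.$$

The right side is strictly increasing in $\tanh x\tanh y$. Each of $x,y$ is strictly increasing in every leaf field on its side of the edge, and equals $\pm h_*$ when all those fields equal $\pm h_*$. So the maximum is attained exactly when $x=y=\pm h_*$, that is, when $\mathbf h\equiv\pm h_*$. ∎

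## 4. Proof of Theorem 1

Let $R\to\infty$ so slowly that (2) still holds with $r=R^2$. Call $v$ *good* if $\Lambda_{R^2}(v)\cong T_{R^2}$. Only $o(n)$ vertices are bad, and only $o(n)$ edges meet them. From now on $\operatorname{avg}_v$ runs over good vertices.

### Two estimates

Let $v$ be good and $1\le t\le R+1$. Let $\mathcal F_{v,t}$ be generated by the spins at distance at least $t$ from $v$ and the states of the edges of $E$ not in $\Lambda_t(v)$. By (5), the conditional law under $Q$ of $\omega|_{\Lambda_t(v)}$ given $\mathcal F_{v,t}$ is

$$\nu_{v,t}:=\nu_t^{\mathbf h},\qquad h_u=\tau_u\cdot\infty .$$

Let $D_{v,t}$ be the event that two distinct vertices of $\Lambda_t(v)$ are joined by a path in the minus graph that uses no edge of $\Lambda_t(v)$. Such a path avoids the interior of the ball, so $D_{v,t}\in\mathcal F_{v,t}$.

**Lemma 4.** *Off $D_{v,t}$, the conditional law under $P$ of $\omega|_{\Lambda_t(v)}$ given $\mathcal F_{v,t}$ is also $\nu_{v,t}$. Moreover, $P(D_{v,t})\to0$ uniformly in $v$ and $t$, and $\mathbb Ec=o(n)$.*

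*Proof.* The ball is a tree. So off $D_{v,t}$, no cycle of the minus graph uses an edge of the ball, whatever the configuration inside it. Then $c$ is determined by $\mathcal F_{v,t}$, and (4) gives the first claim.

Given $\eta|_E$, a cluster $C$ of $\eta|_E$ is minus with probability

$$\frac{q-1}{q-1+e^{B|C|}}\le qe^{-B|C|}.$$

A path witnessing $D_{v,t}$ starts at one of at most $d^t$ leaves of $\Lambda_t(v)$. It must leave $\Lambda_{R^2}(v)$, since that ball is a tree. Hence

$$P(D_{v,t})\le d^{R+1}qe^{-B(R^2-R-1)}\to0 .$$

Finally, $c$ is at most the number of edges lying on cycles of the minus graph. If such a cycle passes through a good vertex $v$, then $D_{v,1}$ occurs. So $\mathbb Ec\le d\sum_{v\text{ good}}P(D_{v,1})+o(n)=o(n)$. ∎

**Lemma 5.** $\mathbb EU\ge(\rho-o(1))|E|$.

*Proof.* Fix $\varepsilon>0$. Choose $s>0$ so small that $J'=J-s$ satisfies $\tanh J'>1/(d-1)$ and $\rho(J')>\rho-\varepsilon$. Put $b=s\varepsilon/2$. Let $\langle\cdot\rangle_{J}$ and $\langle\cdot\rangle_{J'}$ denote the Ising expectations on $G$ with the indicated coupling and constant field $b$.

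Take an edge $uv$ with $v$ good. Remove all couplings outside $\Lambda_R(v)$, and all fields except those at its leaves. By Griffiths' inequality this can only decrease $\langle\tau_u\tau_v\rangle_{J'}$. By (7) at coupling $J'$, the resulting value tends to $\rho(J')$. Thus $\langle U\rangle_{J'}\ge(\rho-\varepsilon)|E|$ for large $n$.

By (2), the exponent in (5) differs from $JU+b\sum_v\tau_v$ by at most $bn+o(n)$. With Jensen's inequality, this gives

$$Q[e^{-sU}]\le e^{2bn+o(n)}\langle e^{-sU}\rangle_J=\frac{e^{2bn+o(n)}}{\langle e^{sU}\rangle_{J'}}\le e^{2bn+o(n)-s(\rho-\varepsilon)|E|}.$$

Let $A=\{U\le(\rho-2\varepsilon)|E|\}$. Since $|E|=(d/2+o(1))n$ and $d\ge3$, Markov's inequality yields

$$Q(A)\le e^{2bn-2b|E|+o(n)}\le e^{-bn+o(n)}.$$

Choose $\delta>0$ with $(q-1)^\delta<e^b$. By (4) and Lemma 4,

$$P(A)\le P(c>\delta n)+(q-1)^{\delta n}Q(A)\to0 .$$

Since $U\ge-|E|$ and $\varepsilon$ is arbitrary, the lemma follows. ∎

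### Step 1: each vertex has a phase

For good $v$ and $t\in\{R,R+1\}$, define

$$S_{v,t}=\operatorname{sgn}\nu_{v,t}[\tau_v],$$

with $\operatorname{sgn}0=-1$. This is a function of the spins at distance $t$ from $v$. Write $S_v=S_{v,R}$, and set $S_v=-1$ for bad $v$.

Fix $r\ge1$ and write $\omega_v=\omega|_{\Lambda_r(v)}$. Put

$$\varepsilon_v=\sum_{t\in\{R,R+1\}}\mathbb E\,\big\|P(\omega_v\in\cdot\mid\mathcal F_{v,t})-\pi^{S_{v,t}}|_{T_r}\big\| .$$

We claim that $\operatorname{avg}_v\varepsilon_v\to0$.

Let $v$ be a uniform good vertex, independent of $\omega$, and take either value of $t$. By (6), the restriction of $\nu_{v,t}$ to $\Lambda_r(v)$ is $\nu_r^{\mathbf h}$ for a random vector $\mathbf h$ of fixed dimension, with $\max_u|h_u|\le h_*+o(1)$. By Lemmas 4 and 5,

$$\operatorname{avg}_v\mathbb E\,\nu_r^{\mathbf h}[Y]=\mathbb EU/|E|+o(1)\ge\rho-o(1).$$

By Lemma 3 and continuity, every subsequential limit law of $\mathbf h$ is supported on the two constant vectors $\pm h_*$. Near these vectors the root spin has mean close to $\pm m$, so $S_{v,t}$ is the corresponding sign. Hence $\max_u|h_u-S_{v,t}h_*|\to0$ in probability. Together with Lemma 4, this proves the claim.

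Since $S_v$ is $\mathcal F_{v,R}$-measurable, for every set $A$ of configurations on $T_r$ we have

$$\big|P(S_v=\pm1,\ \omega_v\in A)-P(S_v=\pm1)\,\pi^\pm(A)\big|\le\varepsilon_v .\tag{9}$$

### Step 2: neighbours have the same phase

Let $u,v$ be good, and either equal or adjacent. The sign $S'=S_{v,R+1}$ is measurable for both $\mathcal F_{v,R+1}$ and $\mathcal F_{u,R}$. Conditioning on each in turn gives

$$\mathbb E[\tau_uS']=m+O(\varepsilon_v),\qquad\mathbb E[\tau_uS']=m\,\mathbb E[S_uS']+O(\varepsilon_u).$$

Thus $P(S_u\ne S')=O(\varepsilon_u+\varepsilon_v)$. Applying this also with $u=v$ gives $P(S_u\ne S_v)=O(\varepsilon_u+\varepsilon_v)$. So the expected number of edges $uv$ with $S_u\neq S_v$ is $o(n)$.

Now assume expansion, and let $S$ be the majority value of the $S_v$, with ties going to $-1$. If the minority contains at least $\varepsilon n$ vertices, then at least $\gamma n$ edges have $S_u\ne S_v$. This has probability $o(1)$ by Markov's inequality. Therefore $\operatorname{avg}_vP(S_v\ne S)\to0$, and (9) gives

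$$\operatorname{avg}_v\max_A\big|P(S=\pm1,\ \omega_v\in A)-P(S=\pm1)\,\pi^\pm(A)\big|\to0 .\tag{10}$$

### Step 3: conclusion

Set $\alpha_G=P(S=-1)$ and sum (10) over the two signs. On average over $v$, the law of $\omega_v$ is within $o(1)$ of $\alpha_G\pi^-+(1-\alpha_G)\pi^+$ restricted to $T_r$. Taking edge marginals and using (8) gives (3).

Off $D_{v,r}$, two minus vertices of $\Lambda_r(v)$ are connected in $\omega$ exactly when they are connected in $\omega_v$. So $\mu_G|_{\Lambda_r(v)}$ is within $P(D_{v,r})=o(1)$ of the law of the colouring of $\omega_v$. Colouring does not increase total variation distance, so (8) gives the Potts statement.

This proves (a). For (b), use (9) in place of (10), with $\alpha_{G,v}=P(S_v=-1)$. ∎

## 5. Proof of Theorem 2

We first express the phase through the magnetization $M=\sum_v\tau_v$.

**Lemma 6.** *On tree-like expanders, $M/n-mS\to0$ in probability.*

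*Proof.* Let $X_v=\tau_v-mS_v$. If $u,v$ are good and at distance at least $2R$, then $X_u$ is $\mathcal F_{v,R}$-measurable, so $\mathbb E[X_uX_v]=O(\varepsilon_v)$. The other pairs number $o(n^2)$, because $|T_{2R}|=o(|T_{R^2}|)$ and $|T_{R^2}|\le n$. Hence $\frac1n\sum_vX_v\to0$ in $L^2$. By Step 2, $\frac1n\sum_vS_v-S\to0$ in probability. ∎

So we may replace $S$ in (10) by the sign of $M$, or by the sign of a spin sum that omits $o(n)$ vertices. In particular, $\alpha_G=P(M\le0)+o(1)$.

### Proof of (b)

On a $d$-regular graph, (5) is the zero-field Ising model. Under $Q$ and given $\tau$, the minus graph is Bernoulli percolation on the subgraph induced by $V_-$. Cycle rank is monotone under inclusion, so $Q[(q-1)^c\mid\tau]$ is decreasing in $\tau$. By (4), FKG and spin-flip symmetry,

$$P(M>0)\le Q(M>0)\le\tfrac12 .\tag{11}$$

This proves (b). ∎

### Proof of (a)

Fix $d$-regular expanders $H$ with girth tending to infinity. Call a sequence *admissible* if its degrees are at most $d+1$ and it is obtained from a subsequence of the graphs $H$ by $o(n)$ operations, each deleting an edge or attaching a new leaf. These operations create no cycles, alter $o(n)$ balls of any fixed radius, and change each cut by $o(n)$ edges. So admissible sequences are tree-like expanders with girth tending to infinity.

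Let $L\subset\mathbb R$ be the set of finite limits, along admissible sequences, of

$$z(G)=\log\frac{P_G(M>0)}{P_G(M\le0)} .$$

A diagonal choice shows that $L$ is closed. We prove that $L=\mathbb R$. This gives every $\alpha\in(0,1)$, and another diagonal choice gives $\alpha\in\{0,1\}$.

**Two local moves.** Deleting an edge $e$ amounts to conditioning $P$ on $\eta_e=0$.

Attaching a path with $\ell$ edges at $v$ does not change $c$. Summing out the path therefore reweights the old configuration by $x_\ell^{\mathbf 1\{\tau_v=1\}}$, up to a constant. The weights of Section 2 give

$$x_0=1,\qquad x_{\ell+1}=\frac{a_+e^Bx_\ell+q-1}{e^Bx_\ell+(q-1)a_-}.$$

This map is bounded and strictly increasing on $(0,\infty)$, and $x_1>1$ because $B>0$. So $x_\ell$ increases strictly to a finite limit.

**$L$ is nonempty.** On $H$, Lemma 6 and (11) give $P(M\le-mn/2)\ge\frac12-o(1)$. By (4), the symmetry of $Q$ and $\mathbb Ec=o(n)$,

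$$P(M\ge mn/2)\ge\frac{Q(M\le-mn/2)}K=\mathbb E\big[(q-1)^{-c};\,M\le-mn/2\big]=e^{-o(n)}.$$

Choose $k\to\infty$ with $k=o(n)$ such that the left side is $e^{-o(k)}$.

Attaching a leaf to each vertex of a $k$-set $W$ reweights $P$ by $f_W=x_1^{|W\cap V_+|}$. Draw $W$ uniformly, one vertex at a time. Each draw lies in $V_+$ with conditional probability $|V_+|/n+O(k/n)$. So the average of $f_W$ over $W$ is

$$\bar f=\Big(1+(x_1-1)\frac{1+M/n}2+o(1)\Big)^k,$$

uniformly in $\tau$. Its values on $\{M\ge mn/2\}$ exceed its values on $\{M\le0\}$ by a factor exponential in $k$. Hence $\mathbb E[\bar f;M>0]>\mathbb E[\bar f;M\le0]$ for large $n$, and the same inequality holds for some $f_W$.

Attach the leaves at this $W$ one at a time, and follow the odds that the spin sum over $V(H)$ is positive. The odds are at most $1$ at the start, by (11), and exceed $1$ at the end. Each step multiplies them by at most $x_1$. So at some step they lie in $(1,x_1]$. The graphs obtained at that step are admissible. By Lemma 6, a subsequence of them gives a point of $L$.

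**Shifts preserving $L$.** Take an admissible sequence with $z(G)\to z\in L$. Choose good vertices $v$ at which both terms in (10), with $r=1$, tend to zero. Either move at $v$ produces an admissible sequence, and reweights $P$ by a fixed bounded function $f(\omega_v)$. By (10) and Lemma 6,

$$z+\log\big(\pi^+[f]/\pi^-[f]\big)\in L .$$

For a path with $\ell$ edges, the shift is

$$s_\ell=\log\frac{2+(x_\ell-1)(1+m)}{2+(x_\ell-1)(1-m)}.$$

These shifts are positive and increase strictly to a finite limit.

For deletion of an edge $e$, recall the decoration probabilities. Under $\pi^+$, the probabilities of the types $++$ and $--$ differ by $m$, and under $\pi^-$ they are interchanged. Hence

$$\pi^-(\eta_e=0)-\pi^+(\eta_e=0)=m\,(1/a_--1/a_+)>0 .$$

So deletion shifts $z$ by a fixed negative number $-\Delta$.

**$L$ is dense.** Fix $z\in L$, $y\in\mathbb R$ and $\ell\ge1$, and put $\delta=s_{\ell+1}-s_\ell>0$. Choose an integer $N$ with $N\delta\ge\Delta$ and $z+Ns_\ell\ge y$. Then choose an integer $j\ge0$ with $z+Ns_\ell-j\Delta\in(y-\Delta,y]$. The points

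$$z+(N-i)s_\ell+is_{\ell+1}-j\Delta,\qquad0\le i\le N,$$

lie in $L$ and are spaced $\delta$ apart. The first is at most $y$ and the last is at least $y$, so one of them is within $\delta$ of $y$. Since $\delta\to0$ as $\ell\to\infty$ and $L$ is closed, $L=\mathbb R$. ∎
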